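\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\renewcommand{\algorithmicrequire}{\textbf{Input}}
\renewcommand{\algorithmicensure}{\textbf{Output}}
\newcommand{\Reals}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sparse geometric graphs with small dilation: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aronov et al.\ proved that for any $n$ points in $\Reals^D$ and any
$0\le k<n$, one can compute in $O(n\log n)$ time a graph on the points with
at most $n-1+k$ edges, maximum degree five, and dilation $O(n/(k+1))$. Their
proof rests on the degree-three spanners of Das and Heffernan. We give a
short proof that uses only quadtrees and Kruskal's algorithm, and that
yields degree four. A change to its last step yields degree three, which
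answers a question of Aronov et al. We also give a short proof of the
matching lower bound.
\end{abstract}

\section{Preliminaries and introduction}

Let $S$ be a set of $n$ points in $\Reals^D$, with $D$ fixed, and let $G$ be
a graph on $S$. Each edge $uv$ has the Euclidean length $d(u,v)$, and $d_G$
denotes shortest-path distance in $G$. The \emph{dilation} of $G$ is the
largest ratio $d_G(p,q)/d(p,q)$ over distinct $p,q\in S$. A graph of
dilation at most $t$ is a \emph{$t$-spanner}; see~\cite{ns} for background.

A spanning tree may be forced to have dilation $\Omega(n)$, whereas $O(n)$
edges suffice for constant dilation. Aronov et al.~\cite{abc} determined the
trade-off in between. Their main theorem, which in this form goes back to
Smid~\cite{smid}, says that for $0\le k<n$ a graph with at most $n-1+k$
edges, degree at most five, and dilation $O(n/(k+1))$ can be computed in
$O(n\log n)$ time. They showed that this dilation is optimal for $D\ge2$,
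and asked whether the degree can be lowered to four or three.

Their proof takes a minimum spanning tree of a spanner, cuts it into $O(k+1)$
pieces of bounded size, and builds a second spanner on the endpoints of the
cut edges. Both spanners come from a theorem of Das and Heffernan~\cite{dh},
which provides constant dilation with degree three and $(1+\varepsilon)n$
edges in $O(n\log n)$ time. That theorem already contains the case
$k=\Theta(n)$, and the degree bound is inherited from it. Buchin, Rehs and
Scheele~\cite{brs1,brs2} use the same scheme for spanners of bounded width.
They also obtain degree four in the plane, by starting from a known plane
spanner of degree four. We know of no earlier result with degree three for
all $k$, or with degree four for all $k$ and $D$.

\paragraph{Our results.}
We prove the theorem of Aronov et al., with degree four, without the
Das--Heffernan theorem (Theorem~\ref{thm:main}). We keep their plan of a tree
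together with a spanner on $O(k)$ points, which we call centers. The new
ingredient is a rule that picks the centers while Kruskal's algorithm builds
the tree. It replaces the tree partition, and it gives each center a private
subtree whose edges are short compared with the distance to any other center.
The spanner edges at a center can be spread over this subtree, so a spanner
of \emph{any} constant degree will do, and quadtrees supply one in a few
lines. The whole proof is in Section~\ref{sec:four}.

Two additions are not needed for that proof. Section~\ref{sec:lower} derives
the lower bound by adding up angles, with no homotopy or integral geometry.
Section~\ref{sec:three} lowers the degree to three. We do not revisit the
results of~\cite{abc} on convex position and bounded spread.

Several of our tools are borrowed. The shifting argument for quadtrees is
Chan's~\cite{chan}, and letting each point represent at most two nodes of a
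tree is an idea from Arya et al.~\cite{admss}. Replacing stars by paths is a
standard way to lower the degree of a tree; see, for example,~\cite{kry}.
Sharing the edges of a vertex among nearby points goes back to
Salowe~\cite{salowe} and to~\cite{dh}. Kruskal's algorithm with a size
threshold was used, for a different problem, by Imieli\'nska et
al.~\cite{ikk}.

\paragraph{Notation and terminology.}
The degree of a graph is its maximum vertex degree. Edges may cross.
Constants in $O(\cdot)$ depend only on $D$.

\section{Lower bounds}\label{sec:lower}

We use the point sets of~\cite{abc}, up to the spacing of the circles. The
next proof is a discrete form of their winding argument, and is close to the
argument of Rabinovich and Raz~\cite{rr} for cycles.

\begin{lemma}\label{lem:circle}
In any spanning tree of $m\ge2$ equally spaced points on a unit circle, some
two consecutive points are at distance at least $4-4/m$.
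\end{lemma}
\begin{proof}
Number the points $p_1,\dots,p_m,p_{m+1}=p_1$ counterclockwise. For each tree
edge $uv$, choose $\theta(u,v)=-\theta(v,u)\in[-\pi,\pi]$ so that rotating
the circle by $\theta(u,v)$ takes $u$ to $v$. An edge with angle $\theta$ has
length $2\sin(|\theta|/2)\ge\frac2\pi|\theta|$. Let $\Theta_i$ be the sum of
the angles along the tree path from $p_i$ to $p_{i+1}$. A closed walk in a
tree uses every edge equally often in both directions, so
$\sum_i\Theta_i=0$, and some $\Theta_i\le0$. Since
$\Theta_i\equiv2\pi/m\pmod{2\pi}$, this gives $|\Theta_i|\ge2\pi-2\pi/m$.
The path therefore has length at least $4-4/m$.
\end{proof}

\begin{theorem}\label{thm:lower}
For $0\le k<n$ there are $n$ points in the plane on which every graph with at
most $n-1+k$ edges has dilation at least
$\frac2\pi\bigl(\lfloor n/(k+1)\rfloor-1\bigr)$.
\end{theorem}
\begin{proof}
Assume $\lfloor n/(k+1)\rfloor\ge2$, as otherwise the claim is trivial. Take
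$k+1$ unit circles with gaps of at least $2$ between them, and distribute the
$n$ points so that each circle has at least $\lfloor n/(k+1)\rfloor$ equally
spaced points. A connected graph has at least $k$ edges between circles, and
thus at most $n-1$ other edges. So the $m$ points of some circle induce at
most $m-1$ edges. The induced graph is a tree or is disconnected. In both
cases it has two consecutive points that it does not join by a path shorter
than $4-4/m$. A path that visits another circle has length at least $4$. The
two points are at most $2\pi/m$ apart, so the dilation is at least
$\frac2\pi(m-1)$.
\end{proof}

\section{A constructive upper bound}

\subsection{Degree four}\label{sec:four}

\paragraph{A spanner of constant degree.}
The first lemma is well known~\cite{admss,ns}. Any constants will serve, and
this allows a short proof.

\begin{lemma}\label{lem:spanner}
There are constants $t$ and $b\ge2$, depending only on $D$, such that a
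$t$-spanner of degree at most $b$ for any $n$ points in $\Reals^D$ can be
computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Scale and translate the points into $[0,1)^D$, and let $K=2D+1$. For each
$j\in\{0,\dots,K-1\}$, shift the points by $(j/K,\dots,j/K)$ and build their
compressed quadtree in $[0,2)^D$. Its leaves are the points, and its internal
nodes are the dyadic cells with at least two nonempty subcells of half the
side. Represent each leaf by itself and each internal node by the leftmost
leaf below its second child. Join the representative of every node to that of
its parent, if they differ. A point represents at most one internal node, so
the union of the $K$ graphs has degree at most $b:=K(2^D+2)$.

Given $p\ne q$, let $s$ be the power of two with
$K\,d(p,q)<s\le2K\,d(p,q)$. We claim that some shift puts $p$ and $q$ in a
common cell of side at most $s$. If $s\ge2$, take the root cell. Otherwise,
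as $K$ is odd, the numbers $j/K$ are distinct multiples of $s/K$ modulo $s$.
In each coordinate, $p$ and $q$ differ by less than $s/K$, so a multiple of
$s$ separates them for at most one $j$. Since $K>D$, the claim follows.
In that quadtree, walk from $p$ and from $q$ up to their lowest common
ancestor. Each step stays within the parent's cell, so each walk has length
at most $\sqrt D\,(s+s/2+\cdots)=2\sqrt D\,s$. Hence we can take
$t:=8K\sqrt D$.
\end{proof}

The time bound here is the standard one for compressed quadtrees, on a real
RAM with floor and logarithm~\cite[Chapter~2]{hp}. These two operations are
not essential: Lemma~\ref{lem:spanner} also holds in the algebraic
computation-tree model~\cite[Chapter~10]{ns}, and the rest of our algorithm
uses the coordinates only to compare distances.

\paragraph{Choosing the centers.}
Fix an integer $L\ge2$. Call a set of points \emph{small} if it has fewer
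than $L$ elements, and \emph{large} otherwise. Algorithm~\ref{alg} is
Kruskal's algorithm, except that it also maintains a partition of $S$ into
\emph{groups}.

\begin{algorithm}[ht]
\caption{\textsc{Centers}$(S,L)$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A set $S$ of $n$ points and an integer $L\ge2$.
\ENSURE A spanning tree $T$ of $S$ and a set $X\subseteq S$ of \emph{centers}.
\STATE Compute the spanner $H$ of Lemma~\ref{lem:spanner} for $S$.
\STATE Let $T\leftarrow(S,\emptyset)$ and $X\leftarrow\emptyset$, and put
  each point in a group of its own.
\FOR{each edge $uv$ of $H$, from shortest to longest}
  \IF{$u$ and $v$ lie in different components of $T$}
    \STATE Name the endpoints so that the component of $u$ is no larger than
      that of $v$.
    \IF{the \emph{component} of $u$ and the \emph{group} of $v$ are both small}
      \STATE Merge the groups of $u$ and $v$. If the result is large, add $u$
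        to $X$.
    \ENDIF
    \STATE Add $uv$ to $T$.
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

With two union--find structures the algorithm takes $O(n\log n)$ time. The
tree $T$ is a subgraph of $H$, so its degree is at most $b$. Groups are merged
only along edges added to $T$, so every group is connected in $T$, and only
small groups are merged. Hence a large group has fewer than $2L$ points,
contains exactly one center, and never changes again. For a center $x$, let
$T_x$ be the subtree of $T$ induced by its group. These subtrees are disjoint
and have at least $L$ vertices each, so $|X|\le n/L$.

\begin{lemma}\label{lem:centers}
The output of Algorithm~\ref{alg} has the following properties.
\begin{enumerate}
\item[(i)] For distinct centers $x,y$, every edge of $T_x$ has length at most
  $t\,d(x,y)$.
\item[(ii)] For $p,q\in S$, either $d_T(p,q)\le Lt\,d(p,q)$, or there are
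  centers $x,y$ with $d_T(p,x)\le3Lt\,d(p,q)$ and $d_T(q,y)\le3Lt\,d(p,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $H$ is a $t$-spanner, any two points $p,q$ lie in the same component of
$T$ once all edges of length at most $t\,d(p,q)$ have been scanned.

(i) Let $e$ be the edge at which $x$ became a center, and let $C$ be the
component of $x$ just before $e$ was scanned. As $C$ is small, it contains no
earlier center. It contains no later center either, because from then on it
is part of a large component. So $y\notin C$, and therefore $e$ has length at
most $t\,d(x,y)$. No edge of $T_x$ is longer than $e$.

(ii) The algorithm maintains this invariant:
\begin{center}
\emph{every small group is a component of $T$, or is joined by an edge of $T$
to a large group.}
\end{center}
It holds initially, and it implies that a small component is a single group.
Consider the addition of an edge $uv$. If the component of $u$ is large, then
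so is that of $v$, and the invariant is unaffected. Otherwise the component
of $u$ is a group $U$. Let $V$ be the group of $v$. If $V$ is large, then $U$
becomes joined to it. If $V$ is small, then the new group $U\cup V$ is a
component if $V$ was, and is joined to a large group if $V$ was.

Now pause the algorithm when exactly the edges of length at most $t\,d(p,q)$
have been scanned. Then $p$ and $q$ lie in one component. If it is small,
they are joined by a path of fewer than $L$ scanned edges. If it is large,
then by the invariant each of them lies in a large group, or in a small group
joined to a large one. So each reaches a center along fewer than $3L$ scanned
edges.
\end{proof}

\paragraph{The graph.}
We first lower the degree of the tree.

\begin{lemma}\label{lem:paths}
In $O(n)$ time we can compute a tree $T'$ on $S$ of degree at most three with
$d_{T'}\le2b\,d_T$.
\end{lemma}
\begin{proof}
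Root $T$. For each vertex $u$, list its children $w_1,\dots,w_j$ in order of
increasing distance from $u$, and replace the edges to them by the path
$uw_1\cdots w_j$. A vertex starts one path and lies on at most one other, so
its degree is at most three. The part of the path from $u$ to $w_i$ has at
most $b$ edges, each of length at most $2d(u,w_i)$.
\end{proof}

Run Algorithm~\ref{alg} with $L:=\lceil bn/(k+1)\rceil\ge b$, and compute the
spanner $H'$ of Lemma~\ref{lem:spanner} for $X$. (It has no edges if
$|X|\le1$.) The \emph{ports} of a center $x$ are the first $b$ vertices found
by a breadth-first search of $T_x$ from $x$. Let $G$ consist of $T'$ and, for
every edge $xy$ of $H'$, an edge $x'y'$ from a port of $x$ to a port of $y$.
Since $H'$ has degree at most $b$, we can use each port at most once.

All this takes $O(n\log n)$ time. The graph $G$ is a tree of degree at most
three plus a matching, so its degree is at most four. The matching has at
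most $b|X|/2\le bn/(2L)<k+1$ edges, so $G$ has at most $n-1+k$ edges.

\begin{lemma}\label{lem:dilation}
The dilation of $G$ is $O(L)$.
\end{lemma}
\begin{proof}
Let $xy$ be an edge of $H'$, and let $x'y'$ be the corresponding edge of $G$.
The port $x'$ is fewer than $b$ edges from $x$ in $T_x$, and likewise for
$y'$. So Lemmas~\ref{lem:centers}(i) and~\ref{lem:paths} give
\begin{equation}\label{eq:port}
 d_{T'}(x,x')+d_{T'}(y,y')=O(1)\cdot d(x,y).
\end{equation}
By the triangle inequality $d(x',y')=O(1)\cdot d(x,y)$ as well, and thus
$d_G(x,y)=O(1)\cdot d(x,y)$. Since $H'$ is a $t$-spanner, the last bound
extends to all pairs of centers.

Now let $p,q\in S$, and apply Lemma~\ref{lem:centers}(ii) together with
$d_G\le d_{T'}=O(d_T)$. In the first case we are done. In the second case,
$d(x,y)\le(1+6Lt)\,d(p,q)$, so each term of $d_G(p,x)+d_G(x,y)+d_G(y,q)$ is
$O(L)\cdot d(p,q)$.
\end{proof}

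Since $L=O(n/(k+1))$, the main theorem follows.

\begin{theorem}\label{thm:main}
For every set $S$ of $n$ points in $\Reals^D$ and every integer $0\le k<n$,
one can compute in $O(n\log n)$ time a graph on $S$ with at most $n-1+k$
edges, degree at most four, and dilation $O(n/(k+1))$.
\end{theorem}

\subsection{Degree three}\label{sec:three}

To reach degree three, it suffices to find ports of degree at most two in
$T'$. We do so by refining Lemma~\ref{lem:paths}. Root $T$, let $\ell(v)$ be
the length of the edge from $v$ to its parent, and call $v$ \emph{odd} if its
depth is odd.

\begin{lemma}\label{lem:odd}
In $O(n)$ time we can compute a tree $T'$ on $S$ of degree at most three with
$d_{T'}\le4b^2d_T$, together with distinct vertices $z(v)$, one for each odd
$v$, such that $z(v)$ has degree at most two in $T'$ and
$d_{T'}(v,z(v))\le4b^2\ell(v)$.
\end{lemma}
\begin{proof}
Let $w$ be a vertex with parent $v$. If $v$ is odd and $\ell(w)>\ell(v)$,
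make $w$ a \emph{guest} of the parent of $v$. Otherwise make $w$ a guest of
$v$. A vertex $u$ has at most $b^2$ guests, and each guest $w$ satisfies
$d(u,w)\le2\ell(w)$. Form a path that starts at $u$ and visits its guests in
order of increasing $\ell$. The part of this path up to $w$ has length at
most $4b^2\ell(w)$. The union $T'$ of all these paths is a tree, of degree at
most three as before. The parent of $w$ is either $u$ or an earlier guest of
$u$, which proves $d_{T'}\le4b^2d_T$.

For odd $v$, let $z(v)$ be the last vertex of the path that starts at $v$.
It has degree at most two. All guests of $v$ are children $w$ of $v$ with
$\ell(w)\le\ell(v)$, which gives the distance bound. Finally, $z(v)$ is $v$
or a child of $v$, so the vertices $z(v)$ are distinct.
\end{proof}

\begin{theorem}\label{thm:three}
Theorem~\ref{thm:main} holds with degree three in place of four.
\end{theorem}
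\begin{proof}
Take $L:=\lceil2b^2n/(k+1)\rceil$ and the tree $T'$ of Lemma~\ref{lem:odd}.
For a center $x$, let $Q$ be the subtree on the first $2b^2$ vertices found
by a breadth-first search of $T_x$ from $x$. Each of its $2b^2-1$ edges has
an odd endpoint, and $T$ has degree at most $b$, so $Q$ has at least $2b$ odd
vertices. At most one of them has its parent outside $Q$. Choose $b$ odd
vertices $v$ of $Q$ whose parents are in $Q$, and let the vertices $z(v)$ be
the ports of $x$. Define $G$ as before.

All ports are distinct and have degree at most two in $T'$, so $G$ has degree
at most three. The bounds on size and time are unchanged. For any center
$y\ne x$, Lemma~\ref{lem:centers}(i) gives $d_T(x,v)\le2b^2t\,d(x,y)$ and
$\ell(v)\le t\,d(x,y)$. Hence \eqref{eq:port} holds by Lemma~\ref{lem:odd},
and the rest of the proof of Lemma~\ref{lem:dilation} applies unchanged.
\end{proof}

For $D\ge2$ the degree cannot be lowered further. A graph of degree two has
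at most $n$ edges, so by Theorem~\ref{thm:lower} its worst-case dilation is
$\Omega(n)$.

\section{Open problems}

We have not tried to optimize constants, and ours grow exponentially with
$D$. The best constant in front of $n/(k+1)$ is not determined by these
arguments, even in the plane. Das and Heffernan also bound the total length
of their spanners, which we do not. Can the graph of Theorem~\ref{thm:three}
be given total length within a constant factor of a minimum spanning tree,
by an equally short argument?

\end{document}
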